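\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\E{\mathbb E}
\def\NN{{\mathcal N}}
\def\mm{\underline{m}}
\def\ut{\underline{t}}
\def\ul{\underline{\lambda}}
\def\oE{E^{\circ}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Twisted Weil--Poincar\'e series and concordance of algebraic links on normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algebraic link in the three-sphere is determined by its Alexander polynomial in several variables (Yamamoto) and also by its concordance class (L\^e). We extend both theorems to all normal complex surface singularities. The direct analogue of the first one is known to fail on $\E_7$ and $\E_8$, so we twist the Weil--Poincar\'e series of a curve by representations of the local fundamental group. The twisted series and the homology classes of the branches determine the minimal resolution of the curve, and hence the isotopy class of its link, without exceptions. If the resolution graph of the surface is a tree, finitely many representations depending only on the surface suffice, and they also determine collections of divisorial valuations. Finally, we show that on any normal surface singularity topologically concordant algebraic links are isotopic.
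\end{abstract}

\section{Introduction}

A reduced curve germ in $(\C^2,0)$ cuts out an algebraic link on a small sphere around the origin. Two classical theorems say that rather weak data determine such a link. Yamamoto \cite{Yam} proved that the Alexander polynomial in several variables determines it. L\^e \cite{Le} proved that concordant algebraic knots are isotopic. Concordance preserves linking numbers, so the same holds for algebraic links. In both theorems one actually recovers the combinatorial type of the minimal embedded resolution.

A curve on a normal surface singularity $(S,0)$ defines an algebraic link in the three-manifold $L$, the link of $(S,0)$. Campillo, Delgado and Gusein-Zade asked whether Yamamoto's theorem holds in this setting. They treated the $\E_8$ singularity in \cite{MZ}. In \cite{WP} they used the Weil--Poincar\'e series in place of the Alexander polynomial and treated all rational double points. The series determines the resolution of the curve up to symmetries of the graph of the surface, provided that certain curves on $\E_7$ and $\E_8$ are excluded. On these two surfaces there are counterexamples. For plane curves with a finite group action, related results on equivariant Poincar\'e series and on zeta functions were obtained in \cite{DM, MN}.

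Here we take into account the group $G=\pi_1(L)$. Each factor of the Weil--Poincar\'e series corresponds to an exceptional component, and the loop around this component is a conjugacy class in $G$. Therefore the series can be twisted by a representation of $G$, just as the Alexander polynomial is twisted in knot theory (see \cite{KL}). We show that the twisted series, together with the homology classes of the branches, form a complete invariant of algebraic links on every normal surface singularity. The resolution graph may have cycles and components of positive genus. No curves are excluded, and no ambiguity comes from symmetries of the graph. We also prove L\^e's theorem in the same generality, for locally flat concordances in $L\times[0,1]$.

We take the notion of pre-resolution from \cite{MZ, WP}, and the induction on the number of branches by a projection formula from \cite{FAOM}. The analysis of individual graphs in \cite{MZ, WP} is replaced by two general arguments. The first recognizes the factors which come from the surface itself. It relies on the theorem of Koll\'ar and N\'emethi \cite{KN} on homotopy classes of arcs. The second uses the Cauchy--Schwarz inequality to show that the largest remaining exponent belongs to a branch of the curve. For concordance we use the Fox--Milnor condition, as L\^e did, but in a twisted form.

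\section{The twisted Weil--Poincar\'e series}

Throughout, $(S,0)$ is a normal complex surface germ which is not smooth, $L$ is its link and $G=\pi_1(L)$. Let $X_0$ be the minimal resolution of $(S,0)$ whose exceptional divisor has simple normal crossings, and let $\Gamma_0$ be its dual graph. A {\em curve} is a reduced germ $C=\bigcup_{i=1}^rC_i\subset (S,0)$ with numbered branches. Its link consists of the oriented knots $K_i=C_i\cap L$.

Let $X\to X_0$ be an embedded resolution of $C$ with exceptional components $E_\sigma$, $\sigma\in\Gamma$. Vertices which are not in $\Gamma_0$ are called {\em new}. The strict transform of $C_i$ meets a component $E_{\tau(i)}$ and is drawn as an arrow at $\tau(i)$. Let $\oE_\sigma$ be $E_\sigma$ minus the other components of the total transform of $C$, and put $z_\sigma=-\chi(\oE_\sigma)$. A {\em curvette} at $\sigma$ is the image of a smooth germ transversal to $\oE_\sigma$. Its knot defines a conjugacy class $h_\sigma$ in $G$, whose homology class has finite order.

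The matrix $(m_{\sigma\delta})=-(E_\sigma\cdot E_\delta)^{-1}$ is positive definite and has positive entries. The entry $m_{\sigma\delta}$ is the intersection number on $S$, in the sense of \cite{Mum}, of general curvettes at $\sigma$ and $\delta$. Modulo $\Z$ and up to sign, the intersection number of two branches is the value of the linking form of $L$ on their homology classes. Put $\mm_\sigma=(m_{\sigma\tau(1)},\dots,m_{\sigma\tau(r)})$.

For a collection of distinct divisorial valuations we use the same notation. In this case $E_{\tau(i)}$ is the component defining the $i$-th valuation and there are no arrows.

\begin{definition}
Let $\rho:G\to GL_n(\C)$ be a representation with finite image. The {\em twisted Weil--Poincar\'e series} of a curve, or of a collection of divisorial valuations, is
$$
P^\rho(\ut)=\prod_{\sigma\in\Gamma}\det\left(1-\rho(h_\sigma)\,\ut^{\mm_\sigma}\right)^{z_\sigma}.
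$$
\end{definition}

The trivial representation gives the series of \cite{WP}. For a finite quotient $H$ of $G$ we also use the formal sum
$$
Z=\sum_{\sigma\in\Gamma}z_\sigma\,[h_\sigma,\mm_\sigma].
$$
It lies in the free abelian group generated by the {\em symbols} $[f,\mm]$, where $f$ is a conjugacy class in $H$ and the {\em exponent} $\mm$ is in $\Q_{>0}^r$.

The blow-up of a double point of the total transform creates a vertex with $z=0$. The blow-up of a point of $\oE_\sigma$ creates two terms which cancel. So $Z$ and $P^\rho$ do not depend on the resolution.

The series $P^\rho$ for the irreducible representations $\rho$ of $H$ determine $Z$. Indeed, suppose that $Z\ne Z'$, and let $\sum_f n_f[f,\mm]$ be the part of $Z-Z'$ at an exponent of least total degree. The coefficient of $\ut^{\mm}$ in $\log(P^\rho/P'^\rho)$ is $-\sum_f n_f\operatorname{tr}\rho(f)$, and this is non-zero for some $\rho$.

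For a curve with $r\ge2$, let $\operatorname{pr}_i$ delete the $i$-th entry of every exponent. Removing an arrow lowers $z_{\tau(i)}$ by one. This gives the projection formula
\begin{equation}\label{eq:proj}
\operatorname{pr}_iZ_C=Z_{C\setminus C_i}+[K_i,(C_i\cdot C_j)_{j\ne i}].
\end{equation}
For divisorial valuations the last term is absent.

\begin{definition}
Two curves, or two collections of divisorial valuations, have the same {\em type} if there is an isomorphism of their minimal resolution graphs (over $X_0$) which preserves the self-intersection numbers and each $\tau(i)$, fixes every vertex of $\Gamma_0$, and maps every (subdivided) edge of $\Gamma_0$ to itself.
\end{definition}

The following facts are standard.

\begin{lemma}\label{lem:type}
Curves of the same type have isotopic links. The type of a curve is determined by the types of its branches and the numbers $C_i\cdot C_j$.
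\end{lemma}

\begin{proof}
Resolutions of the same type differ only in the positions of the smooth points of the exceptional divisor which are blown up, and in the final transversal discs. These data vary in a connected family. A path in this family gives an isotopy of the links.

By Noether's formula, $C_i\cdot C_j$ is a number determined by the two types plus $\sum_p e_p(C_i)e_p(C_j)$. Here $p$ runs over the common infinitely near points of the strict transforms in $X_0$, and $e_p$ is the multiplicity. The types give the sequences of multiplicities. Hence $C_i\cdot C_j$ gives the number of common points, and these numbers determine the resolution process.
\end{proof}

\section{Examples}

\begin{example}
We number the vertices of $\E_7$ as in \cite{WP}. A curvette at $E_2$ and a smooth branch simply tangent to $E_7$ have equal untwisted series \cite[Example 1]{WP}. For the non-trivial character of $H_1(L)=\Z/2$ their series are
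$$
\frac{(1-t^6)(1-t^8)}{(1+t^2)(1-t^3)(1+t^4)}
\quad\text{and}\quad
\frac{(1-t^6)(1-t^8)}{(1-t^2)(1+t^3)(1+t^4)},
$$
which are different.
\end{example}

\begin{example}\label{ex:ends}
On $\A_k$, $k\ge2$, take curvettes at the two ends of the graph. The two numberings of these branches give different types, but all the series are equal to $1$. The homology classes of the branches distinguish the numberings.
\end{example}

\begin{example}\label{ex:cycle}
Let the exceptional divisor of $X_0$ consist of two elliptic $(-3)$-curves $E_1$ and $E_2$ meeting at two points. Given a finite quotient $H$, take at one of these points a branch with intersection numbers $1$ and $|H|$ with $E_1$ and $E_2$. Its class in $H$ is that of $h_1$. The two choices of the point give different types with the same $Z$. The divisors obtained by blowing up one point or the other even have equal series for all $\rho$.
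\end{example}

\section{Main statements}

Let $C$ and $C'$ be curves with $r$ branches on an arbitrary normal surface singularity $(S,0)$. Objects attached to $C'$ are marked with a prime.

\begin{theorem}\label{thm:curves}
Assume that $K_i$ is homologous to $K'_i$ in $L$ for each $i$, and that $P^\rho_C=P^\rho_{C'}$ for all representations $\rho$ of $G$ with finite image. Then $C$ and $C'$ have the same type.

If $\Gamma_0$ is a tree, it is enough to take the irreducible representations of one finite quotient of $G$, which depends only on $(S,0)$.
\end{theorem}

The proof uses the homology classes only if $r\ge2$ and some branch of $C$ or $C'$ is a curvette at an end of $\Gamma_0$. The second statement covers all rational singularities and, more generally, all singularities whose link is a rational homology sphere.

\begin{theorem}\label{thm:div}
If $\Gamma_0$ is a tree, the series twisted by the irreducible representations of the same finite quotient determine the type of any collection of divisorial valuations.
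\end{theorem}

Examples \ref{ex:ends} and \ref{ex:cycle} show that the assumptions on the homology classes and on $\Gamma_0$ cannot be dropped.

The links of $C$ and $C'$ are {\em concordant} if there are disjoint, locally flat, properly embedded annuli in $L\times[0,1]$ with oriented boundaries $K'_i\times\{1\}-K_i\times\{0\}$.

\begin{theorem}\label{thm:conc}
If the links of $C$ and $C'$ are concordant, then $C$ and $C'$ have the same type.
\end{theorem}

Together with Lemma \ref{lem:type} this gives the following classification.

\begin{corollary}
For two curves on a normal surface singularity the following conditions are equivalent:
\begin{enumerate}
\item[1)] they have the same type;
\item[2)] their links are isotopic;
\item[3)] their links are concordant;
\item[4)] corresponding branches are homologous and all the twisted series coincide.
\end{enumerate}
\end{corollary}

\section{The nodes of the surface}

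A {\em node} is a vertex of $\Gamma_0$ of positive genus or of valency at least three. Let $\NN$ be the set of nodes. It is empty exactly when $\Gamma_0$ is a chain of rational curves (a cyclic quotient singularity) or a cycle of rational curves (a cusp).

If $S$ is not a cyclic quotient, the complement of $\NN$ in the topological space $\Gamma_0$ consists of tails and bridges. A {\em tail} leads from a node $v$ to an end $c$ of $\Gamma_0$. A {\em bridge} joins two nodes, possibly equal. The whole cycle of a cusp is also called a bridge.

Let $\gamma$ be a branch. Starting from $X_0$, blow up the double points of the exceptional divisor which lie on the strict transform of $\gamma$, until it passes through a smooth point of the divisor. This is the {\em pre-resolution} of $\gamma$. Let $E_{\sigma_0}$ be the component met by the strict transform, and let $\ell$ be their intersection number. Thus $\sigma_0$ is a vertex of a subdivision of $\Gamma_0$. We say that $\gamma$ lies on a tail or on a bridge if $\sigma_0$ does.

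We recall some facts on chains of rational curves. Consider a tail, a bridge between nodes, or the graph of a cyclic quotient, possibly subdivided. Tails are oriented from $v$ to $c$. Let $\alpha$ be the determinant of minus the intersection matrix of the chain. Let $p_\sigma$ and $q_\sigma$ be the analogous determinants of the parts before and after $\sigma$, where an empty part gives $1$. These numbers do not change under further subdivision. The ratio $p_\sigma/q_\sigma$ increases strictly along the chain. After the chain is contracted, curvettes at vertices $\sigma\le\delta$ have local intersection number $p_\sigma q_\delta/\alpha$. On a tail
\begin{equation}\label{eq:tail}
h_\sigma=h_c^{q_\sigma},\qquad q_\sigma\ge2\ \text{ for }\sigma\ne c,\qquad 0<p_c<\alpha .
\end{equation}
The same holds at each end of the graph of a cyclic quotient.

Assume that $\NN\ne\emptyset$, and let $Y$ be obtained from $X_0$ by contracting all components except the nodes. The {\em coordinates} $a_v(\gamma)\ge0$, $v\in\NN$, of a branch $\gamma$ are the intersection numbers of its strict transform with $E_v$ on $Y$. Write $p,q$ for $p_{\sigma_0},q_{\sigma_0}$. The non-zero coordinates are:
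\begin{itemize}
\item $a_v=\ell$ if $\sigma_0=v$;
\item $a_v=\ell q/\alpha$ on a tail at $v$;
\item $a_v=\ell q/\alpha$ and $a_w=\ell p/\alpha$ on a bridge from $v$ to $w\ne v$.
\end{itemize}
For distinct branches one has
\begin{equation}\label{eq:inter}
\gamma\cdot\gamma'=\sum_{v,w\in\NN}m_{vw}\,a_v(\gamma)a_w(\gamma')+(\gamma\cdot\gamma')_Y .
\end{equation}
The last term is positive if the strict transforms meet on $Y$, and zero otherwise. Write $a_v(\sigma)$ for the coordinates of a curvette at $\sigma$. For a vertex of the minimal resolution of a curve, or of a collection of divisorial valuations, we get
\begin{equation}\label{eq:split}
\mm_\sigma=\sum_{v\in\NN}a_v(\sigma)\,\mm_v+\ul_\sigma,\qquad \ul_\sigma\ge0,\qquad \ul_\sigma\ne0\ \text{ if $\sigma$ is new}.
\end{equation}
The $i$-th entry of $\mm_v$ is $\sum_wm_{vw}a_w(C_i)$. So the vectors $\mm_v$, $v\in\NN$, determine the coordinates of all the branches.

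\begin{lemma}\label{lem:end}
Let $c$ be the end of a tail. A branch $\gamma$ with the same coordinates and the same homology class as a curvette at $c$ is itself a curvette at $c$.
\end{lemma}

\begin{proof}
The intersection number of $\gamma$ with a general curvette at $c$ is congruent modulo $\Z$ to $m_{cc}=m_{vv}/\alpha^2+p_c/\alpha$. If $\gamma$ did not lie on this tail, the number would be $m_{vv}/\alpha^2$ by (\ref{eq:inter}), which contradicts (\ref{eq:tail}). So $\gamma$ lies on the tail and $\ell q=1$.
\end{proof}

We use two results on $G$. Koll\'ar and N\'emethi \cite{KN} proved that the connected components of the space of short arcs on $(S,0)$ inject into the set of conjugacy classes of $G$. They also proved that these components correspond bijectively to those on the minimal dlt modification. For infinite $G$ this modification is obtained by contracting the tails. On it, the intersection numbers of an arc with the exceptional curves are constant on each component. So is the double point through which the arc passes, if there is one, together with the intersection numbers with the two local branches there. In our notation this gives:

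\medskip\noindent
{\bf (KN)} {\em Let $G$ be infinite. Two branches with freely homotopic knots have the same coordinates. If one of them lies on a bridge, they have the same $\sigma_0$ and $\ell$.}

\medskip
Secondly, the fundamental group of a compact orientable three-manifold is conjugacy separable \cite{HWZ}: non-conjugate elements remain non-conjugate in some finite quotient.

Put $\kappa=\max m_{vw}/\min m_{vw}$, where $v,w\in\NN$. Branches with $\sum_wa_w\le\kappa$ have bounded intersection numbers with the exceptional divisor of $X_0$. Hence they represent only finitely many conjugacy classes. We fix a finite quotient $H$ of $G$ with the following properties.
\begin{enumerate}
\item[(H1)] The class in $H$ of the knot of a branch determines its homology class. If $G$ is finite, then $H=G$.
\item[(H2)] If $\NN\ne\emptyset$, distinct conjugacy classes of branches with $\sum_wa_w\le\kappa$ remain distinct in $H$.
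\item[(H3)] If $\Gamma_0$ is not a tree, distinct classes $h_\sigma$ of vertices of the minimal resolutions of $C$ and $C'$ remain distinct in $H$.
\end{enumerate}
For (H1) one uses a projection of $H_1(L)$ onto its torsion subgroup. If $\Gamma_0$ is a tree, $H$ depends only on $(S,0)$. The properties persist when $C$ and $C'$ are replaced by subcurves. From now on $Z$ is formed with this $H$.

\begin{proposition}\label{prop:nodes}
If $Z=Z'$ for two curves, or for two collections of divisorial valuations, then $\mm_v=\mm'_v$ for all $v\in\NN$.
\end{proposition}

\begin{proof}
Let $|\mm|$ be the sum of the entries of $\mm$, and put $\mu=\min_{v\in\NN}|\mm_v|$. Then $|\mm_v|\le\kappa\mu$ for all $v\in\NN$. We may assume that $\mu\le\mu'$. Fix a node $v$, and let $\sigma$ be a vertex of either minimal resolution whose symbol is $[h_v,\mm_v]$. We claim that $a_v(\sigma)\ge1$.

If $G$ is infinite, (\ref{eq:split}) gives $\mu\sum_wa_w(\sigma)\le|\mm_v|\le\kappa\mu$. Then (H2) and (KN) give $a_v(\sigma)=1$. If $G$ is finite, $v$ is the only node and it has three tails. The element $h_v$ is central, and $G/\langle h_v\rangle$ is a spherical triangle group in which $h_c$ has order $\alpha$ for each tail. Since $h_\sigma$ is trivial in this group, (\ref{eq:tail}) shows that $a_v(\sigma)$ is a positive integer. The claim is proved.

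Suppose that $\sigma\in\Gamma$. By the claim, $\sigma$ is not the end of a tail. Moreover $\ul_\sigma=0$, so $\sigma$ is not new. Hence $z_\sigma\ge0$. We also have $z_v>0$, unless the exceptional divisor is one elliptic curve and the collection consists of its valuation. Outside this case, $[h_v,\mm_v]$ therefore occurs in $Z$ with a positive coefficient. In particular, the exceptional collection is the only one with $Z=0$, and we may discard it.

Thus $[h_v,\mm_v]$ is the symbol of some $\sigma\in\Gamma'$. The claim and (\ref{eq:split}) give $\mm_v\ge\mm'_v$. This holds for all $v$, so $\mu=\mu'$. Exchanging the roles of $Z$ and $Z'$ finishes the proof.
\end{proof}

Let $z^0_u$ be the value of $z_u$ on $X_0$ with no arrows. We remove the contribution of the surface by putting
\begin{equation}\label{eq:R}
R=Z-\sum_{v\in\NN}z_v^0\,[h_v,\mm_v]+\sum_{\text{tails}}[h_c,\mm_v/\alpha].
\end{equation}
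In the last sum $c$, $v$ and $\alpha$ are the end, the node and the determinant of the tail. If $\NN=\emptyset$, then $R=Z$. By Proposition \ref{prop:nodes}, $Z=Z'$ implies $R=R'$.

We call a tail {\em occupied} if some branch of the curve lies on it. For an unoccupied tail $\mm_c=\mm_v/\alpha$, so its two terms in (\ref{eq:R}) cancel.

\section{The case of one branch}

Let $r=1$. On the pre-resolution, $C$ is a plane branch which meets the smooth curve $E_{\sigma_0}$. Let $\bar\beta_0=\ell,\bar\beta_1,\dots,\bar\beta_g$ be the generators of its semigroup with respect to this curve (see, e.g., \cite{Wall}). Put
$$
n_k=\gcd(\bar\beta_0,\dots,\bar\beta_{k-1})/\gcd(\bar\beta_0,\dots,\bar\beta_k),\qquad N_k=n_1\cdots n_{k-1}.
$$
Then $n_k\ge2$, $N_{g+1}=\ell$ and $n_k\bar\beta_k<\bar\beta_{k+1}$.

The rest of the resolution has $g$ ends and $g$ rupture vertices. A curvette at the $k$-th end has local intersection numbers $N_k$ with $E_{\sigma_0}$ and $\bar\beta_k$ with $C$. For the $k$-th rupture vertex both numbers are multiplied by $n_k$. With $x_k=N_km_{\sigma_0}+\bar\beta_k$ we obtain
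\begin{equation}\label{eq:branch}
Z=\sum_{u\in\Gamma_0}z^0_u[h_u,m_u]+[h_{\sigma_0},m_{\sigma_0}]+T,\qquad
T=\sum_{k=1}^g\left([h_{\sigma_0}^{N_{k+1}},n_kx_k]-[h_{\sigma_0}^{N_k},x_k]\right).
\end{equation}
Here $m_u=\ell m_{u\sigma_0}$ for all vertices $u$ of the pre-resolution, and
$$
m_{\sigma_0}<x_1<n_1x_1<x_2<\dots<n_gx_g .
$$
So, once $\sigma_0$ and $\ell$ are known, the exponents of $Z$ give all the $\bar\beta_k$, and hence the type. There are three cases.

\medskip\noindent
{\bf (a)} If $\sigma_0$ is a node or lies on a bridge, then $R=[h_{\sigma_0},m_{\sigma_0}]+T$.

\medskip\noindent
{\bf (b)} If $\sigma_0$ lies on a tail, then
$$
R=[h_c,m_v/\alpha]-[h_c,m_c]+[h_c^q,qm_c]+T,\qquad m_c=(m_v+\ell p)/\alpha.
$$
The second and third terms cancel if $\sigma_0=c$.

\medskip\noindent
{\bf (c)} If $S$ is a cyclic quotient whose chain runs from $b$ to $c$, then
$$
R=-[h_b,\ell q/\alpha]-[h_c,\ell p/\alpha]+[h_{\sigma_0},\ell pq/\alpha]+T,\qquad h_{\sigma_0}=h_b^p=h_c^q .
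$$
The third term cancels one of the first two if $\sigma_0$ is an end.

\medskip
In all cases we can write
\begin{equation}\label{eq:normal}
R=\pm[f_0,y_0]+\sum_{k=1}^s\left([f_k^{d_k},d_ky_k]-[f_k,y_k]\right),
\end{equation}
where $y_0\le y_1$ and, for $k\ge1$, one has $d_k\ge2$, $d_ky_k<y_{k+1}$ and $f_{k+1}=f_k^{d_k}$. We define $f_{s+1}$ to be the class of the knot, which agrees with the last rule.

In cases (a) and (b) the sign is plus, $f_1=f_0$ and $y_0<y_1$. In case (c) the sign is minus, $\{f_0,f_1\}=\{h_b,h_c\}$ and $y_0=\ell\min(p,q)/\alpha$.

\begin{lemma}\label{lem:branch}
Two branches have the same type if the following conditions hold:
\begin{enumerate}
\item[1)] they have the same coordinates;
\item[2)] the sums (\ref{eq:normal}) have the same exponents;
\item[3)] the terms with exponent $y_0$ coincide after passing to homology classes;
\item[4)] if one of the branches lies on a bridge, then $\sigma_0=\sigma'_0$.
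\end{enumerate}
If $\Gamma_0$ is a tree, 4) follows from 1).
\end{lemma}

\begin{proof}
In a tree, a branch lies on a bridge exactly when two of its coordinates are non-zero. The two nodes determine the bridge, and the ratio $p/q$ of the coordinates determines $\sigma_0$. This proves the last statement. For the first one, it is enough to recover $\sigma_0$ and $\ell$.

On a bridge, $\sigma_0$ is known and $y_0=\ell m_{\sigma_0\sigma_0}$ gives $\ell$.

Suppose that $S$ is not a cyclic quotient and that neither branch lies on a bridge. Then only one coordinate $a_v$ is non-zero. If $y_0=m_v$, then $\sigma_0=v$ and $\ell=a_v$. Otherwise both branches lie on tails at $v$ with determinant $m_v/y_0$. By 3) and Lemma \ref{lem:end} it is the same tail. If $\sigma_0\ne c$, then
$$
(y_1-y_0)/a_v=p/q<p_c/q_c .
$$
If $\sigma_0=c$, then either $s=0$, or $y_1=x_1>m_c$ and the left-hand side exceeds $p_c/q_c$. So $\sigma_0$ is determined, and $a_v=\ell q/\alpha$ gives $\ell$.

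In case (c), $y_0$ gives $\ell$ once $\sigma_0$ is known. There is nothing more to prove if $\Gamma_0$ has one vertex. Otherwise $h_c=h_b^{p_c}$ with $1<p_c<\alpha$, so $h_b\ne h_c$ in $G=\Z/\alpha$. If $s=0$, then $\sigma_0$ is the end whose class is not $f_0$. If $s>0$, consider the symbols $[f_0,y_0]$ and $[f_1,y_1]$, and divide the exponent attached to $h_c$ by the one attached to $h_b$. The quotient is $p/q$ if $\sigma_0\ne b,c$. It is less than $p_b/q_b$ if $\sigma_0=b$, and greater than $p_c/q_c$ if $\sigma_0=c$. Again $\sigma_0$ is determined.
\end{proof}

\begin{proposition}\label{prop:one}
Two branches with $Z=Z'$ have the same type.
\end{proposition}

\begin{proof}
Proposition \ref{prop:nodes} and (H1) give conditions 1)--3). It remains to check 4) when $\Gamma_0$ is not a tree. Let $C$ lie on a bridge, so that $f_0=h_{\sigma_0}$. We have $f'_0=h_u$, where $u$ is either $\sigma'_0$ or the end of a tail. By (H3) these classes coincide in $G$, and (KN) gives $u=\sigma_0$. Hence $\sigma'_0=\sigma_0$.
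\end{proof}

\section{The case of several branches}

To use (\ref{eq:proj}) we have to find the intersection numbers of one branch with all the others. They can be read from the largest exponent of $R$.

\begin{proposition}\label{prop:max}
Let $r\ge2$, and assume that $z_\sigma>0$ for some vertex of the minimal resolution of $C$. Then $R\ne0$. Take the largest of all entries of the exponents occurring in $R$, and suppose that it is the $i$-th entry in a symbol $[f,(m^1,\dots,m^r)]$ of $R$. Then $m^j=C_i\cdot C_j$ for all $j\ne i$. Moreover, $f$ is the class of $K_i$, unless $C_i$ is a curvette at the end of a tail.
\end{proposition}

\begin{proof}
Write
\begin{equation}\label{eq:R2}
R=\sum_{\sigma\in\Gamma}\tilde z_\sigma[h_\sigma,\mm_\sigma]+\sum_{\text{occupied tails}}[h_c,\mm_v/\alpha].
\end{equation}
Here $\tilde z_\sigma=z_\sigma-z_\sigma^0$ for nodes, $\tilde z_\sigma=0$ on unoccupied tails, and $\tilde z_\sigma=z_\sigma$ otherwise. By minimality, each new $(-1)$-curve carries an arrow and has $z>0$.

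Take a Euclidean space with a basis $e_\sigma$, $\sigma\in\Gamma$, such that $\langle e_\sigma,e_\delta\rangle=m_{\sigma\delta}$. Call $\delta\in\Gamma$ a {\em leaf} if it has one edge and $z_\delta\le0$. A leaf carries at most one arrow. Follow the chain from $\delta$ to the first vertex $\nu$ with $z_\nu>0$. The part before $\nu$ contains no $(-1)$-curve, so its determinant $N$ is at least $2$. One has $m_{\sigma\delta}=m_{\sigma\nu}/N$ for all $\sigma$ outside this part. If $\nu$ is a node, this part is a tail of $\Gamma_0$. Otherwise $\tilde z_\nu>0$.

Put $\bar e_\delta=e_\nu/N$ for leaves, $\bar e_\sigma=e_\sigma$ for the other vertices, and $u_j=\bar e_{\tau(j)}$. Then $C_i\cdot C_j=\langle u_i,u_j\rangle$ for $i\ne j$. Attach the vector $x=\bar e_\sigma$ to each non-zero term of the first sum in (\ref{eq:R2}), and the vector $x=e_v/\alpha$ to each term of the second sum. The exponent of the term is then
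$$
(\langle x,u_1\rangle,\dots,\langle x,u_r\rangle).
$$
Let $M=\max_j\|u_j\|$. We compare $\|x\|$ with $M$ for the three kinds of terms.

\smallskip
1) Let $\tilde z_\sigma>0$. If no point of $E_\sigma$ is blown up, then $\sigma$ carries an arrow, and $x=u_j$ for some $j$. The blow-up of a point of $E_\sigma$ creates a vertex $\delta$ with $m_{\delta\delta}\ge m_{\sigma\sigma}+1$. Following such blow-ups we reach a new $(-1)$-curve, whose vector is one of the $u_j$. So in that case $\|x\|<M$.

2) Let $\tilde z_\sigma<0$. Then $\sigma$ is a leaf without an arrow, and it is not the end of an unoccupied tail. Hence its vertex $\nu$ is not a node, and $\|x\|=\|e_\nu\|/N<M$ by 1).

3) Consider an occupied tail. If some vertex $\nu$ over the corresponding point of $Y$ has $z_\nu>0$, then (\ref{eq:inter}) and 1) give
$$
\|x\|^2=m_{vv}/\alpha^2\le a_v(\nu)^2m_{vv}<m_{\nu\nu}\le M^2 .
$$
Otherwise the tail carries a single arrow, at its end, and $x=u_j$ for this arrow.

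\smallskip
Thus $\|x\|\le M$ always, and the inequality is strict for negative terms.

Conversely, let $\|u_j\|=M$. If $\tau(j)$ is not a leaf, then $\tilde z_{\tau(j)}>0$. If it is a leaf, its vertex $\nu$ must be a node by 1), and we are in the last case of 3). In both cases $u_j$ is the vector of a positive term.

By the Cauchy--Schwarz inequality, $\langle x,u_i\rangle\le M^2$, with equality exactly when $x=u_i$ and $\|u_i\|=M$. Such terms exist, and no negative term can cancel them. So the largest entry in $R$ is $M^2$, and $m^j=\langle u_i,u_j\rangle=C_i\cdot C_j$ for $j\ne i$. If $C_i$ is not a curvette at the end of a tail, then $u_i=e_{\tau(i)}$. Only the term of $\tau(i)$ has this vector, so $f=h_{\tau(i)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
We have $Z_C=Z_{C'}$, and hence $R=R'$. We use induction on $r$. The case $r=1$ is Proposition \ref{prop:one}. Let $r\ge2$.

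Suppose that $R=0$. By Proposition \ref{prop:max}, neither minimal resolution has a vertex with $z>0$. Then $S$ is a cyclic quotient, $r=2$, and both curves consist of curvettes at the two ends of $\Gamma_0$. If the ends are distinct, their homology classes are distinct. So the types coincide.

Suppose that $R\ne0$. Then neither curve is of this kind, and Proposition \ref{prop:max} applies to both with the same symbol and the same index $i$. We get $C_i\cdot C_j=C'_i\cdot C'_j$ for all $j\ne i$. If $C_i$ or $C'_i$ is a curvette at the end of a tail, then both are curvettes at this end, by Proposition \ref{prop:nodes} and Lemma \ref{lem:end}. Otherwise both knots have the class $f$. In either case $K_i$ and $K'_i$ have the same class in $H$.

Now (\ref{eq:proj}) gives $Z_{C\setminus C_i}=Z_{C'\setminus C'_i}$. By induction, $C\setminus C_i$ and $C'\setminus C'_i$ have the same type. In particular, $K_j$ and $K'_j$ have the same class for all $j$. Keeping only the $i$-th entry of each exponent turns $Z_C$ into
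$$
Z_{C_i}+\sum_{j\ne i}[K_j,C_i\cdot C_j].
$$
Hence $Z_{C_i}=Z_{C'_i}$, and these two branches have the same type. Lemma \ref{lem:type} finishes the proof.
\end{proof}

\section{The case of divisorial valuations}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Take two collections with the same $Z$. By the projection formula, all their corresponding subcollections have the same $Z$. By Proposition \ref{prop:nodes} they have the same vectors $\mm_v$, $v\in\NN$, and the same $R$.

Consider first one valuation, defined by $E_\tau$, and a curvette $C$ at $\tau$. Then
$$
R=R_C-[h_\tau,m_{\tau\tau}].
$$
For a sum of symbols put $\Pi\left(\sum n\,[f,y]\right)=\prod y^n$. The formulae (a)--(c) show that $\Pi(R_C)$ equals $\ell^2m_{\sigma_0\sigma_0}$ on a bridge, $a_v^2m_{vv}$ at a node $v$ or on its tails, and $\alpha$ for a cyclic quotient. Since $\Gamma_0$ is a tree, this number depends only on the coordinates. Hence $\Pi(R)$ determines $m_{\tau\tau}$, and therefore $R$ determines the exponents of $R_C$.

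If $m_{\tau\tau}\ne y_0$, condition 3) of Lemma \ref{lem:branch} holds for $C$ and $C'$. Since $m_{\tau\tau}\ge m_{\sigma_0}\ge y_0$, equality is possible only in case (a), or in case (c) when $\Gamma_0$ has one vertex. There the coordinates determine $\sigma_0$, so 3) holds again. Thus $C$ and $C'$ have the same type. The divisor $E_\tau$ is obtained from the minimal resolution of $C$ by some further blow-ups along $C$. Each of them raises $m_{\tau\tau}$ by one, so their number is determined too.

Now consider two valuations with curvettes $C_1$ and $C_2$. Put $\xi=C_1\cdot C_2$ and $M_i=m_{\tau(i)\tau(i)}$. Then
$$
Z=Z_{C_1\cup C_2}-[h_{\tau(1)},(M_1,\xi)]-[h_{\tau(2)},(\xi,M_2)].
$$
Delete from $\Gamma$ the edges of the geodesic between $\tau(1)$ and $\tau(2)$. On each remaining subtree the ratio $m_{\sigma\tau(2)}/m_{\sigma\tau(1)}$ is constant. Indeed, away from the geodesic both functions satisfy the same homogeneous linear equations, and a solution is determined by its value at the vertex on the geodesic. Each subtree has exactly two outgoing edges or arrows. So, for the curve $C_1\cup C_2$, the sum of $z_\sigma$ over the subtree is twice the sum of the genera of its vertices.

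Replace every symbol by the ratio of its second entry to its first. The image of $Z_{C_1\cup C_2}$ then depends only on the vectors $\mm_v$, $v\in\NN$. Hence $Z$ determines the pair $\{\xi/M_1,\,M_2/\xi\}$. Since $\xi^2\le M_1M_2$, the smaller element is $\xi/M_1$, and so $\xi$ is determined.

By Lemma \ref{lem:type} we know the type of the union of all the curvettes. We also know the position of each $E_{\tau(i)}$ along its curvette. This gives the type of the collection.
\end{proof}

\section{Concordance}

We need a twisted Fox--Milnor condition. The proof is the usual duality argument; compare \cite{FM, KL}.

\begin{lemma}\label{lem:FM}
If the links of $C$ and $C'$ are concordant, then $C_i\cdot C_j=C'_i\cdot C'_j$ for $i\ne j$. If $r=1$ and $\psi$ is a character of $H_1(L)$ of finite order, then $P_C^\psi/P^\psi_{C'}$ is a square in $\C(t^{1/n})$ for some $n$.
\end{lemma}

\begin{proof}
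The $i$-th annulus has a tubular neighbourhood \cite{FQ}. Let $W$ be its exterior in $L\times[0,1]$, and let $U,U'\subset\partial W$ be the exteriors of $K_i$ and $K'_i$. By the Mayer--Vietoris sequence,
\begin{equation}\label{eq:acyclic}
H_*(W,U)=H_*(W,U')=0
\end{equation}
with coefficients in any local system coming from $L$.

Since $K_i$ is torsion in $H_1(L)$, its meridian has infinite order in $H_1(U)=H_1(W)$. Choose $\varphi:H_1(W)\to\Q$ with value $1$ on the meridian. On the loops around the exceptional components, the plumbing relations read
$$
\sum_\delta(E_\sigma\cdot E_\delta)\,\varphi(h_\delta)=
\begin{cases}-1,&\sigma=\tau(i),\\ 0,&\text{otherwise}.\end{cases}
$$
So $\varphi(h_\sigma)=m_{\sigma\tau(i)}$, and likewise in $U'$. The $j$-th annulus lies in $W$. Therefore $C_i\cdot C_j=\varphi(K_j)=\varphi(K'_j)=C'_i\cdot C'_j$.

Let $r=1$, and choose $n$ such that $n\varphi$ is integral. Take homology with coefficients in $\Lambda=\C[t^{\pm1/n}]$ twisted by $\psi\, t^{\varphi}$. When all homology modules are torsion, put $\zeta=\prod_k(\operatorname{ord}H_k)^{(-1)^{k+1}}$. This is defined up to units of $\Lambda$ and is multiplicative in long exact sequences.

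The space $U$ is glued along tori from pieces $\oE_\sigma\times S^1$. A piece has $\zeta=(1-\psi(h_\sigma)t^{m_\sigma})^{z_\sigma}$, and a torus has $\zeta=1$. Hence $\zeta(U)=P^\psi_C$ and $\zeta(U')=P^\psi_{C'}$.

By (\ref{eq:acyclic}), the complexes of $(W,U)$ and $(W,U')$ become acyclic at $t^{1/n}=1$. So their homology modules are torsion. Put $F=\zeta(W,U)$. Poincar\'e--Lefschetz duality gives $\zeta(W,U')=\overline F^{\,-1}$, where the bar conjugates the coefficients and inverts $t$. Thus $\zeta(U')=\zeta(U)F\overline F$. At points of the unit circle, $F$ and $\overline F$ have the same order. All zeros and poles of $P^\psi_C/P^\psi_{C'}$ lie on this circle, so all of them have even order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
By Lemmas \ref{lem:type} and \ref{lem:FM} we may assume that $r=1$. We check the conditions of Lemma \ref{lem:branch}.

The two knots are freely homotopic. If $G$ is infinite, (KN) gives 1) and 4). If $G$ is finite, then $S=\C^2/G$ and there are no bridges. The annulus lifts to concordances between the branches of the preimages of $C$ and $C'$ in $\C^2$. By L\^e's theorem \cite{Le}, whose proof uses only the Fox--Milnor condition, the two preimages have the same multiplicity. For non-cyclic $G$, a curvette at the node $v$ is the image of a general line. So this multiplicity is a fixed multiple of $m_v$, and 1) follows. For cyclic $G$, curvettes at the two ends lift to transversal smooth invariant curves. So the multiplicity is $\alpha y_0$, and $y_0=y'_0$.

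For $0\le k\le s$ consider the polynomial
$$
Q_k=(1-\psi(f_0)t^{y_0})\prod_{j=1}^k\frac{1-\psi(f_j)^{d_j}t^{d_jy_j}}{1-\psi(f_j)t^{y_j}} .
$$
The terms removed in (\ref{eq:R}) are the same for both branches. Hence Lemma \ref{lem:FM} says that $Q_sQ'_{s'}$ is a square. The sign in (\ref{eq:normal}) does not affect this. We rescale $t$ so that $n=1$ and all exponents are integers.

Take $\psi=1$ first. A product of factors $(1-t^y)^{\pm1}$ is a square only if every $y$ occurs an even number of times. To see this, consider a primitive $y$-th root of unity for the largest $y$ which does not. The sequence $y_0,y_1,d_1y_1,y_2,\dots$ is strictly increasing, except that $y_0=y_1$ may occur in case (c). In that case we already know that $y_0=y'_0$. So the two sequences coincide, which is 2).

Now let $\psi$ be arbitrary. We show by descending induction that $\psi(f_k)=\psi(f'_k)$ for $k\ge1$. For $k=s+1$ these are the classes of the knots. Assume the equality for all indices greater than $k$. In particular, $\psi(f_k)^{d_k}=\psi(f'_k)^{d_k}$. After removing equal factors we see that
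$$
(1-\psi(f_k)t^{y_k})\,(1-\psi(f'_k)t^{y_k})\,Q_{k-1}Q'_{k-1}
$$
is a square. If $\psi(f_k)\ne\psi(f'_k)$, the first two factors have $2y_k$ distinct simple zeros. All of them must be zeros of $Q_{k-1}Q'_{k-1}$. But the inequalities $y_0\le y_1$ and $d_jy_j<y_{j+1}$ give
$$
\deg Q_{k-1}=\deg Q'_{k-1}=y_0+\sum_{j=1}^{k-1}(d_j-1)y_j<y_k ,
$$
unless $k=1$ and $y_0=y_1$. Outside that case we have a contradiction. So $f_1$ and $f'_1$ are homologous, and then so are $f_0$ and $f'_0$. If $y_0=y_1$, we are in case (c), and the terms with exponent $y_0$ are $-[h_b,y_0]-[h_c,y_0]$ for both branches. In either case 3) holds.
\end{proof}

We finish with a consequence for families of curves, which need not be Cartier divisors.

\begin{corollary}
Let $C_u\subset S$, $u\in(\C,0)$, be a flat family of reduced curves through $0$. Assume that the Milnor number of $(C_u,0)$ in the sense of \cite{BG} is constant. Then, for small $u$ and a suitable numbering of the branches, $(C_u,0)$ and $(C_0,0)$ have the same type.
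\end{corollary}

\begin{proof}
Work in a fixed small ball. By \cite{BG}, $C_u$ is connected and
$$
b_1(C_u)=\mu(C_0,0)-\sum_x\mu(C_u,x),
$$
where $\mu$ is positive at every singular point. Hence $C_u$ is smooth outside $0$ and is a wedge of discs, one for each branch. Removing a much smaller ball leaves a concordance between the link of $(C_u,0)$ and a link isotopic to that of $(C_0,0)$. Theorem \ref{thm:conc} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} Buchweitz R.-O., Greuel G.-M.
The Milnor number and deformations of complex curve singularities.
Invent. Math., v.58 (1980), 241--281.

\bibitem{FAOM} Campillo A., Delgado F., Gusein-Zade S.M.
The Poincar\'e series of divisorial valuations in the plane defines the topology of the set of divisors.
Funct. Anal. Other Math., v.3 (2010), 39--46.

\bibitem{DM} Campillo A., Delgado F., Gusein-Zade S.M.
Equivariant Poincar\'e series and topology of valuations.
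arXiv:1505.03920.

\bibitem{MN} Campillo A., Delgado F., Gusein-Zade S.M.
On the topological type of a set of plane valuations with symmetries.
Math. Nachr., v.290 (2017), 1925--1938.

\bibitem{MZ} Campillo A., Delgado F., Gusein-Zade S.M.
Algebraic links in the Poincar\'e sphere and the Alexander polynomials.
arXiv:1804.03419; Math. Z., v.294 (2020), 593--613.

\bibitem{WP} Campillo A., Delgado F., Gusein-Zade S.M.
Weil--Poincar\'e series and topology of collections of valuations on rational double points.
arXiv:2112.00714.

\bibitem{FM} Fox R.H., Milnor J.W.
Singularities of 2-spheres in 4-space and cobordism of knots.
Osaka J. Math., v.3 (1966), 257--267.

\bibitem{FQ} Freedman M.H., Quinn F.
Topology of 4-manifolds. Princeton University Press, 1990.

\bibitem{HWZ} Hamilton E., Wilton H., Zalesskii P.A.
Separability of double cosets and conjugacy classes in 3-manifold groups.
J. London Math. Soc. (2), v.87 (2013), 269--288.

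\bibitem{KL} Kirk P., Livingston C.
Twisted Alexander invariants, Reidemeister torsion, and Casson--Gordon invariants.
Topology, v.38 (1999), 635--661.

\bibitem{KN} Koll\'ar J., N\'emethi A.
Holomorphic arcs on singularities.
Invent. Math., v.200 (2015), 97--147; arXiv:1304.7853.

\bibitem{Le} L\^e D\~ung Tr\'ang.
Sur les n{\oe}uds alg\'ebriques.
Compositio Math., v.25 (1972), 281--321.

\bibitem{Mum} Mumford D.
The topology of normal singularities of an algebraic surface and a criterion for simplicity.
Publ. Math. IH\'ES, v.9 (1961), 5--22.

\bibitem{Wall} Wall C.T.C.
Singular points of plane curves. Cambridge University Press, 2004.

\bibitem{Yam} Yamamoto M.
Classification of isolated algebraic singularities by their Alexander polynomials.
Topology, v.23 (1984), 277--287.

\end{thebibliography}
\end{document}
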